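\documentclass[leqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amssymb,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fH}{\mathfrak H}
\newcommand{\BG}{\operatorname{BG}}
\newcommand{\Kum}{\operatorname{Kum}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dbar}{\bar\partial}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{ThmIntr}{Theorem}
\newtheorem{Prop}{Proposition}[section]
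\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}

\title[Large deformations of Bogomolov--Guan manifolds]
{Hodge theory of large deformations of Bogomolov--Guan manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kurnosov and R\'ios Ortiz proved that the Fr\"olicher spectral sequence degenerates at $E_1$ for the standard Bogomolov--Guan manifolds and their small deformations. We prove this for the entire deformation class, in every dimension and with no assumption on the deformed manifold. Every manifold in the class is holomorphic symplectic, has the Hodge numbers of the standard representative, and has unobstructed deformations. It also carries a holomorphic Lagrangian fibration over projective space, which is its algebraic reduction.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

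Hodge-theoretic properties of a compact complex manifold are often open in holomorphic families, but they are seldom closed. On a special fiber the Hodge numbers can jump, the Fr\"olicher spectral sequence can acquire differentials, and a free linear system can acquire base points. A theorem about small deformations therefore says little about a deformation class.

The Bogomolov--Guan manifolds $Q_{n,t}$, where $n\ge2$ and $t\in\Z\setminus\{0\}$, are compact simply connected holomorphic symplectic manifolds of dimension $2n$ which are not K\"ahler \cite{Guan,Bog}. As in \cite{KR}, we call them \emph{standard}, and a manifold is of \emph{$\BG_n$-type} if it is deformation equivalent to one of them. This means that the two are joined by a finite chain of smooth proper holomorphic families over connected bases. Nothing is required of the fibers of these families. In particular, they are not assumed to carry a holomorphic two-form.

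Kurnosov and R\'ios Ortiz \cite{KR} obtained two kinds of results on these manifolds. Their topological results hold for every manifold $X$ of $\BG_n$-type. For instance, $b_2(X)=6$, and $H^2(X,\R)$ carries a quadratic form $q$ of inertia $(2,3,1)$ such that $\int_X\alpha^{2n}$ is a fixed positive multiple of $q(\alpha)^n$. The radical of $q$ is spanned by an integral class $h$ with $h^2=0$ \cite[Proposition~3.19, Theorems~4.6 and~5.7]{KR}. Their results on Dolbeault cohomology and on fibrations are proved at or near the standard complex structure. We remove this restriction.

\subsection{Hodge theory}

\begin{ThmIntr}\label{thm:A}
Let $X$ be any compact complex manifold deformation equivalent to $Q_{n,t}$, with $n\ge2$ and $t\ne0$. Then:
\begin{enumerate}
\item The Fr\"olicher spectral sequence of $X$ degenerates at $E_1$, and $h^{p,q}(X)=h^{p,q}(Q_{n,t})$ for all $p,q$.
\item The space $H^0(X,\Omega_X^2)$ is spanned by a closed holomorphic symplectic form.
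\item The Kuranishi space of $X$ is smooth of dimension four.
\end{enumerate}
\end{ThmIntr}

For sufficiently small deformations of $Q_{n,t}$, part (1) is \cite[Theorem~1]{KR}. In that range, unobstructedness and the persistence of the symplectic form are due to Kurnosov--Verbitsky \cite{KV}. As a consequence of Theorem~\ref{thm:A}, the Hodge diamonds of \cite[Theorem~3]{KR} are those of all manifolds of $\BG_2$-type and $\BG_3$-type.

The classical model for such a statement is Catanese's theorem that every deformation of a complex torus is a torus \cite{Cat}. Smooth limits of hyper-K\"ahler manifolds have recently been studied by Liu--Shen \cite{LS} and Li \cite{Li}. In those works the nearby fibers are K\"ahler. Here $b_3=3$, so no fiber satisfies even the $\partial\dbar$-lemma.

\subsection{Lagrangian fibrations}

The proof of Theorem~\ref{thm:A} proceeds by extending the Lagrangian fibration of $Q_{n,t}$ to the whole deformation class.

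\begin{ThmIntr}\label{thm:B}
Every manifold $X$ of $\BG_n$-type, $n\ge2$, admits a holomorphic Lagrangian fibration $\ell\colon X\to\PP^n$ with connected fibers of pure dimension $n$. Moreover:
\begin{enumerate}
\item The class $\ell^*c_1(\cO(1))$ spans the radical of $q$ and has square zero.
\item A general fiber is an abelian variety. It is null-homologous over $\Q$, and $H^2(X,\C)$ restricts to zero on it.
\item The algebraic dimension of $X$ is $n$. Every nonconstant surjective holomorphic map with connected fibers from $X$ onto a normal projective variety is $\ell$, up to an isomorphism of the base.
\end{enumerate}
\end{ThmIntr}

For the standard manifolds this is contained in \cite{BKKY} and \cite[Theorem~2]{KR}. Fibrations on small deformations, when they exist, are treated in \cite[Proposition~5.8]{KR}. For hyper-K\"ahler manifolds, the line bundle defining a fibration can cease to be nef on a special fiber. Theorem~\ref{thm:B} shows that this cannot happen here.

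The reason is a class $v$ in the third cohomology of a manifold of generalized Kummer type. We show that a general manifold of $\BG_n$-type is a Shafarevich--Tate twist, in the sense of Abasheva--Rogov \cite{AR}, of one of Debarre's fibrations \cite{Deb}, and $v$ is the topological class of this twist. For the standard manifolds, a description as a twist was announced by Abasheva; see \cite[Section~1.3]{KR}. The class $v$ is nonzero and primitive, and a base point on a limit would contradict the Hodge--Riemann relations for it. The same class controls the only nonzero differential of the perverse Leray spectral sequence. The transitivity of $\Sp_4(\C)$ on nonzero vectors then makes this differential strict for every Hodge filtration that can occur.

\subsection{Organization of the paper}

Section~\ref{sec:twists} introduces twists and relates $Q_{n,t}$ to Debarre's fibrations. Section~\ref{sec:leray} studies the Leray differential. Section~\ref{sec:continuation} continues the twist structure along an arbitrary family over a disc, away from a countable set. Section~\ref{sec:central}, the main part of the argument, treats the remaining fibers. Both theorems are proved in Section~\ref{sec:proofs}.

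\section{Twists of Lagrangian fibrations}\label{sec:twists}

We fix $Q=Q_{n,t}$ and put $m=n+1$. All manifolds of $\BG_n$-type below belong to the deformation class of $Q$. We have $h^{2,0}(Q)=h^{0,2}(Q)=1$ by \cite[Lemma~3.10 and the proof of Proposition~6.4]{KR}. Hence $h^{0,1}(Q)=0$ and $h^{1,1}(Q)=4$ by \cite[Theorem~1]{KR}. Cohomology has rational coefficients unless otherwise indicated.

\subsection{Fibered families}

A \emph{family} is a proper holomorphic submersion $f\colon\cX\to S$ with connected fibers $X_s$. We write $B=\PP^n\times S$, and $h$ denotes any pullback of the hyperplane class.

\begin{Def}
A \emph{fibered family} is a family of $2n$-dimensional manifolds with a relative closed symplectic form $\sigma$ and a surjective holomorphic map $\varphi\colon\cX\to B$ over $S$. The fibers of $\varphi$ are required to be connected of pure dimension $n$, and the smooth ones to be Lagrangian.
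\end{Def}

Let $\cZ$ be the sheaf of closed holomorphic one-forms on $B$ relative to $S$. A section $\eta$ of $\cZ$ defines, through $\sigma$, a vertical symplectic vector field. Write $\exp\eta$ for its time-one flow, and put
\[
\Gamma=\ker(\exp)\subset\cZ,\qquad \cA=\cZ/\Gamma.
\]
Over the regular values of $\varphi$, the sheaf $\Gamma$ is the period lattice of the fibers. This lattice determines $\Gamma$ everywhere, since a flow which is the identity on a dense set is the identity. In any fiber $\varphi^{-1}(b)$, each connected component of the locus where $\varphi$ is submersive is an orbit of the flows, isomorphic to $T_b^*\PP^n/\Gamma_b$. These orbits form a constructible sheaf of finite sets $\Pi$ on $B$.

A \emph{principal open subset} $\cX^0\subset\cX$ is the union of the orbits selected by a global section of $\Pi$. Its local Lagrangian sections form an $\cA$-torsor. We denote the image of this torsor under $H^1(B,\cA)\to H^2(B,\Gamma)$ by $c(\cX^0)$. It is the obstruction to a continuous section of $\cX^0\to B$.

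\begin{Lem}\label{lem:class}
The pullback of $c=c(\cX^0)$ to $H^2(\cX^0,\varphi^{-1}\Gamma)$ is zero. The Leray differential $H^1(B,R^1\varphi_*\Q)\to H^3(B,\Q)$ is, up to sign, cup product with $c$ for the natural pairing $\Gamma\otimes R^1\varphi_*\Q\to\Q$.
\end{Lem}

\begin{proof}
Choose local Lagrangian sections $e_i$ with $e_j=\exp(\eta_{ij})e_i$. Then $c$ is represented by $\gamma_{ijk}=\eta_{ij}+\eta_{jk}+\eta_{ki}$. Locally on $\cX^0$ we can write $x=\exp(\zeta(x))e_i(\varphi(x))$, where $\zeta$ takes values in $T^*\PP^n$. The differences of these functions, corrected by the $\eta_{ij}$, form a cochain in $\varphi^{-1}\Gamma$ with coboundary $\pm\gamma$. This proves the first assertion.

The sections $e_i$ split $\tau_{\le1}R\varphi_*\Q$ locally. The paths $\exp(r\eta_{ij})e_i$, $0\le r\le1$, are homotopies between the splittings, and on triple overlaps they compose to the loops $\gamma_{ijk}$. The class of this complex in $\operatorname{Ext}^2(R^1\varphi_*\Q,\Q)$ is therefore the image of $\pm c$.
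\end{proof}

A \emph{twist} of a fibered family is obtained by regluing it with a cocycle in $\cA$. The \emph{class} of the twist is the image of this cocycle in $H^2(B,\Gamma)$. If $S$ is Stein, the resolution of $\cZ$ by relatively constant functions and $\cO_B$ gives
\begin{equation}\label{eq:closed}
H^1(B,\cZ)=\cO(S),\qquad H^2(B,\cZ)=0.
\end{equation}
Thus every class occurs, and two twists with the same class differ by some $\lambda\in\cO(S)$. Twisting by $\lambda$ is the degenerate twistor deformation. With a suitable normalization it replaces $[\sigma]$ by $[\sigma]+\lambda h$; see \cite{AR} and \cite[Section~2.2]{Ab}.

Define complexes $P_i(\varphi)$ by
\[
P_i(\varphi)[\dim B]={}^p\mathcal H^{i+\dim B}(R\varphi_*\Q),
\]
so that $P_i(\varphi)=R^i\varphi_*\Q$ over the regular values. Flows are homotopic to the identity over $B$, so a twist changes neither $P_i(\varphi)$ nor $R^i\varphi_*\Q$. Suppose that $S$ is a disc. Since $f$ is a submersion, $R\varphi_*\Q$ has no vanishing cycles along the slices $\PP^n\times\{s\}$. The same holds for its perverse truncations. Hence these truncations commute with restriction to the slices, and the perverse Leray spectral sequences
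\begin{equation}\label{eq:leray}
E_2^{j,i}=H^j(\PP^n,P_i(\varphi_s))\Longrightarrow H^{i+j}(X_s)
\end{equation}
form a spectral sequence of local systems on $S$.

We call a fibered family \emph{equisingular} if the sheaves $\Gamma$, $\Pi$ and $R^i\varphi_*\Q$ on $B$ are topologically locally trivial over $S$. By stratification of proper maps and Thom's isotopy lemma, this holds outside a proper analytic subset of $S$.

\subsection{The standard manifolds}

We recall the construction in \cite[Section~2]{KR}. There are elliptic curves $E$ and $F=\C^\times/\langle\gamma\rangle$ and a line bundle $\cL_0$ of degree $t$ on $E$. Let $B_E\subset E^m$ and $T_F\subset F^m$ be the kernels of summation. The principal $T_F$-bundle $M\to B_E$ consists of the tuples
\[
(v_1,\dots,v_m),\qquad 0\ne v_i\in p_i^*\cL_0^{m}\otimes\bigotimes_jp_j^*\cL_0^{-1},\qquad v_1\cdots v_m=1,
\]
modulo powers of $\gamma$. The manifold $Q$ is the resolution of $M/S_m$ of Hilbert--Chow type. It is fibered over $B_E/S_m=|m\cdot0_E|=\PP^n$. For the trivial bundle the same construction gives $\Kum_n(E\times F)\to\PP^n$. The latter fibration has a section, formed by the subschemes of $E\times\{0\}$.

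\begin{Lem}\label{lem:standard}
The manifold $Q$ is a twist of $\Kum_n(E\times F)$. The class $h$ is primitive in $H^2(Q,\Z)$, and \eqref{eq:leray} degenerates at $E_3$ for $Q$.
\end{Lem}

\begin{proof}
Choose a frame $e$ of $\cL_0$ near the support of a divisor in $|m\cdot0_E|$. The formula $v_i=e(z_i)^m/\prod_je(z_j)$ trivializes $M$ equivariantly over the preimage of a neighborhood of that divisor. The resulting isomorphism of quotients lifts to the resolutions. Indeed, minus the exceptional divisor is relatively ample on each, so each is the $\operatorname{Proj}$ of the algebra of symbolic powers of the singular locus. Replacing $e$ by $e\exp u$ translates $\log v_i$ by $mu(z_i)-\sum_ju(z_j)$. This is the flow of a constant multiple of the Hamiltonian $\sum_iU(z_i)$, where $U'=u$. Hence $Q$ is a twist.

The section of the Kummer fibration determines a principal open subset of $Q$. On a general line $L\subset\PP^n$, the group $H^2(L,\Gamma)$ is the group of $S_m$-coinvariants of $H_1(T_F,\Z)=A_n\otimes H_1(F,\Z)$, where $A_n$ is the root lattice. This group vanishes for $n\ge2$, because all roots are conjugate and each is a difference of two roots. Thus there is a continuous section over $L$, and $h$ has degree one on it.

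By \cite[Proposition~2.4 and the proof of Lemma~3.10]{KR}, the direct image of $\C_Q$ on $\PP^n$ is a sum of shifted direct summands of complexes $a_*R\varpi_*\C$. Here $\varpi$ is a principal torus bundle over a torus, whose total space is a component of a fixed locus in $M$, and $a$ is finite; see \cite[Lemma~2.7]{KR}. Since $a_*$ is exact for the perverse t-structure, it suffices to consider the ordinary Leray spectral sequence of $\varpi$. It is computed by invariant forms, which are bigraded by base and fiber degree. The differential has bidegree $(2,-1)$, so the sequence degenerates at $E_3$.
\end{proof}

\subsection{Debarre's fibrations}

Let $\fH$ be the Siegel space of abelian surfaces $(A_\tau,L_\tau)$ with a polarization of type $(1,m)$. Theta functions identify $|L_\tau|$ with $\PP^n$. Every $L_\tau$-semistable sheaf with Mukai vector $(0,L_\tau,1)$ is stable. Let $K_\tau$ be the Albanese fiber of the moduli space of these sheaves. It is a projective manifold of $\Kum_n$-type \cite[Theorems~0.1 and~0.2]{Yos}, and the support map is a Lagrangian fibration \cite{Deb}. We obtain a fibered family
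\[
\psi\colon\cK\longrightarrow\PP^n\times\fH.
\]
It descends to a smooth projective family over $\fH/G$ for a suitable torsion-free arithmetic group $G\subset\Sp_4(\Q)$. Let $\theta$ be the class of a relatively ample line bundle on that family. By \cite[Theorem~0.2]{Yos}, the space $T=\langle h,\theta\rangle^\perp\subset H^2(K_\tau)$ is the primitive part of $H^2(A_\tau)$. The period map identifies $\fH$ with a component of the period domain of $T$.

The Looijenga--Lunts--Verbitsky algebra \cite{LL,Ver} gives a rational representation $\rho$ of $\Sp_4=\operatorname{Spin}(T)$ on the ring $H^*(K_\tau)$. Let $w_\tau(z)\in\Sp_4(\C)$ act by $z$ on $H^{1,0}(A_\tau)$ and by $z^{-1}$ on $H^{0,1}(A_\tau)$. Then $\rho(w_\tau(z))$ acts by $z^{p-q}$ on $H^{p,q}(K_\tau)$.

After shrinking $G$, we may assume that its monodromy $\mu$ on $H^*(K_\tau)$ is $\rho|_G$. Indeed, $\mu(g)\rho(g)^{-1}$ is trivial on $H^2$, hence commutes with $\rho$ \cite[Section~2.3]{Sol}. These operators therefore form a group of automorphisms of a polarized Hodge structure. Their denominators are bounded, so the group is finite.

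Write $P_i=P_i(\psi)$, $P=P_1$ and $R=R^1\psi_*\Q$. We use the decomposition theorem and the hard Lefschetz theorems in the form given in \cite{dCM}. Since $R^k\psi_*\Q=0$ for $k>2n$, the isomorphisms $P_i\simeq P_{2n-i}$ imply
\begin{equation}\label{eq:stalk}
P_0=\Q,\qquad \mathcal H^0(P)=R,\qquad \mathcal H^k(P)=0\quad(k\ge2).
\end{equation}
Fiber integration against $\theta^n$ splits off $P_0$ and embeds $P[-1]$ as a direct summand of $R\psi_*\Q$. In this way $H^j(\PP^n,P)$ is a Hodge substructure of $H^{j+1}(K_\tau)$ for every $\tau$. In particular $H^0(\PP^n,P)=0$, so the local system $R$ on the regular values has no invariants. Finally, contraction with $\theta$ identifies $\Gamma\otimes\Q$ with $R$ on each $K_\tau$; see \cite{AR} and \cite[Section~2.2]{Ab}.

\begin{Prop}\label{prop:debarre}
There is a $G$-invariant dense Zariski open subset $\fH^\circ\subset\fH$ over which $\cK$ is equisingular and the following hold.
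\begin{enumerate}
\item Each $K_\tau$ has a principal open subset with $c=0$, and $\psi_\tau$ has irreducible fibers outside a subset of codimension two of $\PP^n$.
\item The discriminant hypersurface of $\psi_\tau$ has finite stabilizer in $\operatorname{PGL}_{n+1}$.
\item One has $P=R$ and $H^1(\PP^n,R)=T$, and $H^2(\PP^n,R)$ is the standard representation of $\Sp_4$.
\end{enumerate}
Moreover, $Q$ is a member of a fibered family in which twists of manifolds $K_\tau$, $\tau\in\fH^\circ$, occur arbitrarily close to $Q$.
\end{Prop}

\begin{proof}
Let $\tau_0$ correspond to $E\times F$ with $\cO(m\cdot0_E)\boxtimes\cO(0_F)$. A reduced divisor $\sum_i[z_i]$ gives the curve of compact type $(E\times0)\cup\bigcup_i(z_i\times F)$. The stable sheaves on it are the line bundles of a single multidegree, which is therefore symmetric in the $z_i$. They form a copy of $E\times F^m$, and the Albanese condition cuts out a diagonal translate of $T_F$. Hence $K_{\tau_0}$ and $\Kum_n(E\times F)$ are isomorphic over the reduced divisors; compare \cite{Deb}.

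This birational map induces a parallel transport on $H^2$ preserving $h$ \cite{Huy}. The fibration of $\Kum_n(E\times F)$ persists on the small deformations on which $h$ has type $(1,1)$ \cite{Mat16}. For very general $\tau$ near $\tau_0$, let $K'$ be the deformation with the period of $K_\tau$. Both manifolds have Picard rank two, and $h$ spans a boundary ray of both ample cones. These cones therefore overlap. By the Torelli theorem \cite[Theorem~1.3]{Mar}, there is an isomorphism $K'\simeq K_\tau$ preserving $h$, and hence the fibrations.

Every fiber of the Kummer fibration has a point where the map is submersive. The description of $\Gamma_b$ as a stabilizer thus shows that the sheaf $\Gamma$ of its deformation restricts to that of the central fiber. By proper base change and \eqref{eq:closed}, the twist $Q$ and the principal open subset of the section extend to small deformations. This gives the last assertion and the first part of (1) for such $\tau$. By equisingularity and constructibility, it remains to check the other assertions for these $\tau$.

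A prime divisor of $K_\tau$ not dominating $\PP^n$ is orthogonal to $h$, so its class is proportional to $h$. It is therefore the whole preimage of its image. The principal open subset meets it in a dense Zariski open subset with irreducible fibers. This proves (1).

As $\tau\to\tau_0$, the discriminant specializes to a multiple of the hypersurface of nonreduced divisors. This is the dual variety of an elliptic normal curve, and has finite stabilizer by biduality. Semicontinuity gives (2).

By \eqref{eq:stalk}, a summand of $P$ with proper support would be supported on a divisor. Its copy in $P_{2n-1}$ would contribute to $R^{2n}\psi_*\Q$, contrary to (1). Thus $P$ is the intersection complex of the local system $H^1(C)/H^1(A_\tau)$, $C\in|L_\tau|$. The system $|L_\tau|$ is free and all its members are integral. The universal curve $p\colon\mathcal C\to\PP^n$ is therefore a $\PP^{n-1}$-bundle over $A_\tau$, and $R^2p_*\Q=\Q$. The decomposition theorem now shows that $P$ is a sheaf and that
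\[
Rp_*\Q\simeq\Q\oplus\bigl(H^1(A_\tau)\oplus P\bigr)[-1]\oplus\Q[-2].
\]
Comparison with the projective bundle formula gives $\dim H^1(\PP^n,P)=5$ and $H^2(\PP^n,P)\simeq H^3(A_\tau)$, compatibly with monodromy. The only five-dimensional $G$-submodule of $H^2(K_\tau)$ is $T$. This proves (3).
\end{proof}

\section{The Leray differential}\label{sec:leray}

The space $H=\bigoplus_{i,j}H^j(\PP^n,P_i)$ is the associated graded of $H^*(K_\tau)$ for the perverse filtration, and is independent of $\tau\in\fH$. Since $G$ is Zariski dense in $\Sp_4$, it inherits the representation $\rho$. It also carries the Hodge filtrations $F_\tau$. For every twist of $K_\tau$ it is the second page of \eqref{eq:leray}. In this section we compare the differential on this page with the filtrations $F_\tau$.

We use Saito's direct image theorem \cite[Th\'eor\`eme~5.3.1]{Sai}. It states that the filtered direct image of a polarizable Hodge module by a projective morphism is strict, and that its cohomology modules are polarizable Hodge modules satisfying relative hard Lefschetz. The direct image is then the sum of its shifted cohomology modules. We call a proper map \emph{locally Moishezon} if, locally over the target, its source has a smooth projective modification which is projective over the target.

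\begin{Lem}\label{lem:rees}
Let $f\colon\cX\to S$ be a family over a point or a disc, and let $\varphi\colon\cX\to B$ be a locally Moishezon map over $S$. Then the $P_i(\varphi)$ underlie pure Hodge modules, up to shift. Suppose that these are isomorphic to those of the pullback of $\cK$ by a map $\tau\colon S\to\fH$. Then there is a spectral sequence of graded $\cO_S[z]$-modules
\begin{equation}\label{eq:rees}
E_2=\operatorname{Rees}(H\otimes\cO_S,F_\tau)\Longrightarrow
R^\bullet f_*\bigl(\Omega^\bullet_{\cX/S}[z],\,z\,d\bigr),
\end{equation}
which specializes to \eqref{eq:leray} at $z=1$.
\end{Lem}

\begin{proof}
Locally over $B$, choose a modification $\nu$ as in the definition. The filtered $\mathcal D$-module $(\cO_\cX,F)$ is a direct summand of $\nu_+(\cO,F)$. Hence $\varphi_+(\cO_\cX,F)$ is locally a direct summand of a projective direct image. It is therefore strict, and its cohomology modules are pure Hodge modules.

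Now take the Leray spectral sequence of Rees modules for $\cX\to B\to S$. Strictness of $\varphi_+$, and Saito's theorem for $B\to S$, give the stated second page. Since $f$ is a submersion, its direct image is computed by the relative de Rham complex. This gives the abutment.
\end{proof}

\begin{Prop}\label{prop:strict}
Let $X$ be a twist of $K_\tau$, with $\tau\in\fH^\circ$, and let $v\in H^2(\PP^n,R)$ be the image of its class. Let $\delta\in\End(H)$ be the differential $d_2$ of \eqref{eq:leray}. For every $\tau'\in\fH$, the map $\delta$ preserves $F_{\tau'}$, and $\operatorname{gr}_{F_{\tau'}}\delta$ has the same rank as $\delta$. If $v=0$, then $\delta=0$.
\end{Prop}

\begin{proof}
Let $c\in H^2(\PP^n,\Gamma)$ be the class of the twist. By \eqref{eq:closed}, the twists of class $c$ form a connected family, and they deform with $\tau$ in $\fH^\circ$. Hence $\delta$ depends only on $c$, and is unchanged when $c$ is transported along a path in $\fH^\circ$. By Lemma~\ref{lem:rees}, it preserves $F_{\tau'}$ for $\tau'$ near $\tau$. By the identity theorem it does so for all $\tau'\in\fH$.

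The group $\pi_1(\fH^\circ/G)$ surjects onto $G$. It acts on the finitely generated group $H^2(\PP^n,\Gamma)$, whose map to $H^2(\PP^n,R)$ has finite kernel. Consequently $\delta$ is fixed by a subgroup of finite index in the stabilizer of $v$ in $G$. By Borel density it is fixed by the stabilizer of $v$ in $\Sp_4(\C)$. For $v\ne0$ this stabilizer is the semidirect product of $\operatorname{SL}_2$ and a Heisenberg group. If $v=0$, then $\delta$ commutes with $\rho(-1)$, which acts by $(-1)^k$ in degree $k$. As $\delta$ has degree one, it vanishes.

Assume $v\ne0$ and $\delta\ne0$. Since $\Sp_4(\C)$ is transitive on $\C^4\setminus\{0\}$, there is an equivariant morphism $\Phi\colon\C^4\setminus\{0\}\to\End(H_\C)$ with $\Phi(v)=\delta$. It extends to a polynomial map $\sum_k\Phi_k$ on $\C^4$. Each homogeneous part $\Phi_k$ is equivariant, so it either is zero or vanishes at no nonzero vector.

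Write $v=v'+v''$ in the eigenspaces of $w_{\tau'}$. Both terms are nonzero, since $v$ is real. The operator $\delta$ is real, has degree one and preserves $F_{\tau'}$. Thus $\delta=\delta'+\delta''$, with terms of types $(1,0)$ and $(0,1)$. Equivariance gives
\[
\Phi(zv'+z^{-1}v'')=z\delta'+z^{-1}\delta''.
\]
Comparing the lowest powers of $z$ shows that $\Phi$ has degree at most one. Comparing constant terms then shows that it is linear. Hence $\operatorname{gr}_{F_{\tau'}}\delta=\delta''=\Phi(v'')$, which is conjugate to $\Phi(v)=\delta$.
\end{proof}

\begin{Def}
A manifold $X$ of $\BG_n$-type is \emph{admissible} if it has the Hodge numbers of $Q$ and is a twist of some $K_\tau$, $\tau\in\fH^\circ$, with the following two properties: the hyperplane class generates the radical of $q$ in $H^2(X,\Z)$, and \eqref{eq:leray} degenerates at $E_3$.
\end{Def}

By Lemma~\ref{lem:standard}, Proposition~\ref{prop:debarre} and \cite[Theorem~1]{KR}, the manifold $Q$ has arbitrarily small admissible deformations.

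\begin{Lem}\label{lem:open}
Let $X$ be admissible. Then $v\ne0$, and $H^2(X)$ restricts to zero on all fibers. The Leray spectral sequence gives an isomorphism $H^2(X)/\Q h\simeq T$, which takes the symplectic class of $X$ to that of $K_\tau$. The Kuranishi family of $X$ is a twist of a pullback of $\cK$, and its fibers are admissible.
\end{Lem}

\begin{proof}
If $v=0$, then \eqref{eq:leray} degenerates at $E_2$, and $b_2(X)=7$. This is false. In the ordinary Leray spectral sequence, both $\Q h$ and $H^1(\PP^n,R)=T$ survive, since $H^3(\PP^n)=0$. They exhaust $H^2(X)$, which has dimension six.

The symplectic class of $K_\tau$ lies in $T_\C$, so $\sigma$ has primitives locally over $\PP^n$. Their differences represent its class in $H^1(\PP^n,R_\C)$. A Hamiltonian flow changes a primitive by an exact form. Hence this class is unchanged by twisting.

By \eqref{eq:closed}, the twist $X$ moves in a family with parameters $(\tau,\lambda)\in\fH^\circ\times\C$. Modulo $h$, its period is that of $K_\tau$, and $\lambda$ adds $\lambda h$ to it. The period map of this family is therefore an immersion. Since $h^{2,0}(X)=1$, the Kodaira--Spencer map is injective. It is bijective because $h^1(T_X)=h^{1,1}(X)=4$, so we have found the Kuranishi family. The Hodge numbers of $X$ add up to its Betti numbers. They are therefore locally constant, by semicontinuity and the Fr\"olicher inequalities. The other conditions of admissibility are topological.
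\end{proof}

\section{Analytic continuation over a disc}\label{sec:continuation}

We now consider an arbitrary family with one admissible fiber. The first step is to extend the line bundle of class $h$ across the fibers where $h^{0,1}$ might jump. Related results on divisors in limits are due to Popovici \cite{Pop}, Barlet \cite{Bar} and Rao--Tsai \cite{RT}. We give a direct proof of the statement that we need. Throughout, $\Delta$ is a disc with coordinate $s$, and a star denotes restriction to $s\ne0$.

\begin{Lem}\label{lem:line}
Let $f\colon\cX\to\Delta$ be a family with $b_1(X_0)=0$, and let $h\in H^2(\cX,\Z)$. Suppose that, for $s\ne0$, one has $H^1(X_s,\cO)=0$ and $h|_{X_s}$ is the class of an effective divisor $D_s$. If the image $\varepsilon\in H^2(\cX,\cO)$ of $h$ is killed by a power of $s$, then $\varepsilon=0$.
\end{Lem}

\begin{proof}
Let $k$ be minimal with $s^k\varepsilon=0$, and suppose $k\ge1$. Represent $h$ by a closed real form $\xi$, and write $s^k\xi^{0,2}=\dbar\beta$ on $\cX$. The form $\beta_0=\beta|_{X_0}$ is $\dbar$-closed. The connecting map of $0\to\cO_\cX\xrightarrow{s}\cO_\cX\to\cO_{X_0}\to0$ sends its class to $s^{k-1}\varepsilon\ne0$. So $\beta_0$ is not $\dbar$-exact.

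On $X_s$, the form $\xi-2\operatorname{Re}d(s^{-k}\beta)$ has type $(1,1)$ and represents $h$. Since $H^1(X_s,\cO)=0$, there is a function $u_s$ with $\sup u_s=0$ and
\[
|s|^k[D_s]=|s|^k\xi-2\operatorname{Re}\bigl(|s|^ks^{-k}d\beta\bigr)+i\partial\dbar u_s.
\]
In finitely many product charts of the family, the functions $u_s$ become plurisubharmonic after adding a fixed smooth function. As $s\to0$ along a ray, a subsequence therefore converges in $L^1$. Thus for each $a\in\C$ with $|a|=1$ we obtain a positive current
\[
C_a=-2\operatorname{Re}(a\,\partial\beta_0)+i\partial\dbar u^a
\]
on $X_0$. The function $u^a+u^{-a}$ is plurisubharmonic, hence constant. So $C_a+C_{-a}=0$, and positivity gives $C_a=0$. Taking $a=1$ and $a=i$, we get $\partial\beta_0=\partial\dbar w$, where $w$ is smooth by ellipticity. The form $\beta_0-\dbar w$ is closed, hence exact because $b_1(X_0)=0$. Then $\beta_0$ is $\dbar$-exact, a contradiction.
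\end{proof}

\begin{Prop}\label{prop:continuation}
Consider a family over a disc $D$ with an admissible fiber, and fix any point of $D$. There is a nonconstant map $\Delta\to D$, sending $0$ to that point, such that the induced family $\cX\to\Delta$ carries the following data.
\begin{enumerate}
\item A holomorphic map $\tau\colon\Delta\to\fH$ with $\tau(\Delta^*)\subset\fH^\circ$. We again write $\psi\colon\cK\to B=\PP^n\times\Delta$ for the induced Debarre family.
\item A line bundle $\cL$ of class $h$ and $n+1$ sections whose common zero locus $W$ is a proper subset of $X_0$. They define a meromorphic map $\varphi\colon\cX\dashrightarrow B$.
\item A relative two-form $\sigma$, meromorphic along $X_0$, which makes $\cX^*\to B^*$ a fibered family with the same sheaf $\Gamma$ as $\cK^*$.
\item A principal open subset $\cX^0\subset\cX^*$ such that $\cX^*\setminus\cX^0$ lies in an analytic subset of $\cX$ of codimension at least two.
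\item A twist $\cY$ of $\cK^*$, whose class on each fiber is the restriction of $c(\cX^0)$, and a symplectic bimeromorphic map $\cX^*\dashrightarrow\cY$ over $B^*$. This map identifies $\cX^0$ with a principal open subset of $\cY$. Outside a discrete subset of $\Delta^*$ it is an isomorphism and the fibers are admissible.
\end{enumerate}
In particular, all but countably many fibers over $D$ are admissible.
\end{Prop}

\begin{proof}
Write $f\colon\cX\to D$ for the given family. By Lemma~\ref{lem:open}, it is a family of admissible twists over a small disc $D_0\subset D$. Outside a discrete subset of $D$, its Hodge numbers are constant, hence equal to those of $Q$.

\emph{The fibration.} The image of $h$ in $R^2f_*\cO$ vanishes over $D_0$, so it has discrete support. Away from this support, $h$ is the class of a line bundle. Its direct image has rank $n+1$, as one sees over $D_0$. By semicontinuity $h$ is effective on these fibers. Lemma~\ref{lem:line} now gives a line bundle $\cL$ of class $h$ on all of $\cX$.

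A basis of $f_*\cL$ defines $\varphi\colon\cX\dashrightarrow\PP^n\times D$. Let $\sigma$ generate the line bundle $f_*\Omega^2_{\cX/D}$. By the identity theorem, $\sigma$ is relatively closed and vanishes on the general fibers of $\varphi$. The graph of $\varphi$ is proper over $\PP^n\times D$, so we can stratify it over the whole disc. It follows that, outside a discrete subset of $D$, we have an equisingular fibered family with two further properties. Every fiber of $\varphi$ contains a point where $\varphi$ is submersive, and the fibers are irreducible outside codimension two. Indeed, all these conditions are constructible, equisingularity holds generically, and the others hold over $D_0$.

\emph{The period.} Lemma~\ref{lem:open} identifies $H^2(\cX)/\Q h$ with $T$. The form induced by $q$ is a multiple of the form of $T$, because the periods of the Kuranishi family fill an open subset of both quadrics. The class of $\sigma$ defines a map from $D$ to this quadric. Where $\sigma$ is symplectic, the Fujiki relation gives $q(\sigma,\bar\sigma)\ne0$. Thus the complement of a discrete set maps to $\fH$. Since $\fH$ is biholomorphic to a bounded convex domain, Riemann's extension theorem and the maximum principle give $\tau\colon D\to\fH$. The preimage of $\fH\setminus\fH^\circ$ is discrete. We multiply $\sigma$ by a meromorphic function on $D$ so that its class in $T_\C$ is that of the symplectic form of $\cK$. Over $D_0$ it is then the form given by the twist construction.

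\emph{The base.} Consider the pairs $(s,g)$ such that $g\in\operatorname{PGL}_{n+1}$ takes the discriminant of $\varphi_s$ to that of $\psi_{\tau(s)}$. Outside a discrete set of values of $s$, they are cut out by homogeneous equations in $g$ with coefficients holomorphic on $D$. The twist structure gives a holomorphic solution over $D_0$. By Proposition~\ref{prop:debarre}(2), the component of the zero locus in $D\times\PP(\End\C^{n+1})$ containing this solution is a curve. It is finite over $D$. We pull the family back to its normalization $\widetilde D$ and replace $\varphi$ by $g\circ\varphi$.

Let $\widetilde D'$ be the complement of all the discrete sets excluded so far, and of the points where $g$ is singular. Over $\widetilde D'$, the common regular values of $\varphi$ and $\psi$ form a connected manifold. The two period lattices are local systems of holomorphic one-forms on it, and they coincide on an open subset. They therefore coincide everywhere. Hence the two families have the same sheaf $\Gamma$.

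\emph{The twist.} On each fiber the sheaf $\Pi$ has finitely many sections. By equisingularity, these sections form a finite covering of $\widetilde D'$. Over $D_0$, choose a principal open subset of $\cK$ with $c=0$, and take the corresponding one in $\cX$. After a further connected finite branched covering, they continue to principal open subsets $\cK^0$ and $\cX^0$ over $\widetilde D'$. The class $c(\cK^0)$ still vanishes on each fiber. The complement of $\cX^0$ lies in the union of the critical locus and the reducible fibers, whose closure is analytic of codimension at least two. The same holds for $\cK^0$.

Let $\cY$ be the twist of $\cK$ by the difference of these two $\cA$-torsors. Then $\cX^0$ is a principal open subset of $\cY$. Since $\cY$ is locally projective over $\PP^n\times\widetilde D'$, Levi's theorem extends the inclusion to a bimeromorphic map. The locus where it fails to be an isomorphism has analytic image in $\widetilde D'$. This image misses an open set over $D_0$, so it is discrete. Degeneration of \eqref{eq:leray} at $E_3$ propagates through the family $\cY$, which proves admissibility.

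Finally, take for $\Delta$ a small disc in $\widetilde D$ centered over the chosen point. Dividing the sections defining $\varphi$ by a common power of $s$ ensures $W\ne X_0$.
\end{proof}

\section{The central fiber}\label{sec:central}

Throughout this section we keep the data of Proposition~\ref{prop:continuation}. We show that $X_0$ is symplectic, that $W$ is empty, and that $\varphi$ is locally Moishezon. The point $\tau(0)$ may lie outside $\fH^\circ$, and we do not assume that the twist $\cY$ extends over the origin.

\subsection{The symplectic form}

Let $\varphi_0\colon X_0\dashrightarrow\PP^n$ be the restriction of $\varphi$. Denote its domain of definition by $X^\circ$, and the fibers of $X^\circ\to\PP^n$ by $F_b$. As in the study of limits of tori \cite{Cat}, we use the fact that a closed holomorphic one-form without periods on a compact manifold is zero.

\begin{Prop}\label{prop:symplectic}
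The form $\sigma$ is holomorphic and nondegenerate along $X_0$. The map $\varphi_0$ is dominant. For general $b$, the fiber $F_b$ is the complement of an analytic subset of codimension at least two in the abelian variety $T_b^*\PP^n/\Gamma_b\simeq\psi_0^{-1}(b)$.
\end{Prop}

\begin{proof}
For $s\ne0$, Proposition~\ref{prop:continuation}(5) gives an equality of measures
\begin{equation}\label{eq:volume}
\varphi_{s*}\bigl((\sigma\bar\sigma)^n\bigr)=\psi_{s*}\bigl((\sigma_\cK\bar\sigma_\cK)^n\bigr).
\end{equation}
The total mass has a finite positive limit. Since $X_0$ is irreducible, $\sigma^n$ is therefore a nowhere vanishing holomorphic relative volume form on $\cX$. The set $W$ has measure zero in $X_0$, so \eqref{eq:volume} also holds for $s=0$. In particular $\varphi_0$ is dominant.

Suppose that $\sigma$ has a pole of order $k>0$, and put $\omega=s^k\sigma$. Resolve $\varphi$ by a modification $\cX'\to\cX$, trivial over $\Delta^*$, whose central fiber has simple normal crossings. The map $\cX'\to B$ has connected fibers. Choose a dense Zariski open set $U\subset\PP^n$ over which $\psi_0$ is smooth, and over which the components $E_j$ of the central fiber and all their intersections are submersive. Let $\omega_j$ be the pullback of $\omega|_{X_0}$ to $E_j$. By continuity it vanishes on the fibers $E_{j,b}$, $b\in U$.

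For $\xi\in T_bU$, contraction of $\omega_j$ with local lifts of $\xi$ gives a closed holomorphic one-form on $E_{j,b}$. Any loop in $E_{j,b}$ can be moved off the other components. A multiple of it then moves to the fibers $\varphi^{-1}(b,s)$. There the period of $\iota_\xi\omega$ is $s^k\langle\gamma(b,s),\xi\rangle$, where $\gamma$ is a section of the period lattice of $\cK$ near $(b,0)$. This tends to zero. The one-form has no periods, so it vanishes.

It follows that $\omega_j(\xi,\xi')$ is a well-defined holomorphic function on $E_{j,b}$ for $\xi,\xi'\in T_bU$. These functions are locally constant, and they agree on the intersections. By connectedness they take a single value on $\bigcup_jE_{j,b}$. Hence $\omega|_{X_0}=\varphi_0^*\beta$ for a holomorphic two-form $\beta$ on $U$. A form whose pullback by a proper surjection of manifolds is holomorphic is itself holomorphic. So $\beta$ extends to $\PP^n$ and is zero, which contradicts the choice of $k$. Thus $\sigma$ is holomorphic. It is nondegenerate because $\sigma^n$ has no zero.

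Let $X'\to X_0$ resolve $\varphi_0$ and be an isomorphism over $X^\circ$. Let $F'$ be the fiber of $X'$ over a general point $b$. Contraction of $\sigma$ gives $n$ closed holomorphic one-forms on $F'$. Moving loops as above shows that their periods lie in $\Gamma_b$. Their product vanishes exactly on the exceptional divisor $F'\setminus F_b$. Integration therefore maps each component of $F'$ onto $T_b^*\PP^n/\Gamma_b$. Comparing the densities in \eqref{eq:volume} at $s=0$ shows that the total degree is one. Hence $F'$ is a modification of this torus, with exceptional locus $F'\setminus F_b$.
\end{proof}

\begin{Prop}\label{prop:fixed}
The set $W$ has codimension at least three in $\cX$.
\end{Prop}

\begin{proof}
Call a $\Q$-divisor on $X_0$ \emph{vertical} if it misses the general fiber $F_b$. We first show that a vertical $\Q$-divisor homologous to zero is $\Q$-linearly trivial. Choose an affine open set $U\subset\PP^n$ such that $X^\circ_U\to U$ is a topological fiber bundle and $X_U^\circ$ misses the divisor. By Proposition~\ref{prop:symplectic}, the local system $H^1(F_b)$ is $R|_U$, which has no invariants. Hence $H^1(X^\circ_U)=H^1(U)$, and this group is spanned by logarithmic differentials of rational functions. A null-homologous divisor supported in $X_0\setminus X_U^\circ$ is the residue of a class in this group. The assertion follows.

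Write a general member of our linear system on $X_0$ as $M+M'$, where $M$ is the moving part and $M'$ the fixed part. Polarizing the Fujiki relation shows that $q(M,\sigma)=0$, and that $q(M)$ is a positive multiple of $\int M^2(\sigma\bar\sigma)^{n-1}$. This integral is nonnegative, since two general moving parts have no common component. On the other hand, $q$ has inertia $(2,3,1)$ and is positive on $\langle\operatorname{Re}\sigma,\operatorname{Im}\sigma\rangle$. It is therefore negative semidefinite on the orthogonal complement of this plane, with kernel $\R h$. Since $h$ is primitive, we obtain
\[
[M]=kh,\qquad [M']=(1-k)h,\qquad k\in\Z.
\]

The divisor $M$ is vertical, effective and nonzero, so $k\ne0$ by the first paragraph. Hence $[M']$ is a multiple of $[M]$, and restricts to zero in $H^2(F_b)=H^2(\psi_0^{-1}(b))$. An effective divisor with zero class on an abelian variety is empty. Thus $M'$ is vertical too. The divisor $kM'+(k-1)M$ is then $\Q$-linearly trivial. Its coefficients all have the same sign, because $k$ is a nonzero integer. So it is zero, and $M'=0$.
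\end{proof}

\subsection{Absence of base points}

Since $P$ has no vanishing cycles, $H^2(B,P)$ maps isomorphically to $H^2(\PP^n,P)$ on each slice. The class of an admissible fiber thus defines
\[
0\ne v\in H^2(B,P)\subset H^3(\cK)=H^3(K_0).
\]

\begin{Lem}\label{lem:vanishing}
There is an analytic subset $Z\subset\cX$ of codimension at least two, containing $W$, such that $v$ pulls back to zero on $(\cX\setminus Z)\times_B\cK$.
\end{Lem}

\begin{proof}
Over $B^*$ we have $P=R=\Gamma\otimes\Q$. The classes $c(\cX^0)$ and $v$ agree on each slice. By the K\"unneth formula,
\[
c(\cX^0)=v+u\cup\Bigl[\frac{ds}{2\pi is}\Bigr]\quad\text{in }H^2(B^*,R),\qquad u\in T=H^1(B^*,R).
\]
We claim that $u=0$. The classes of $H^2(\cX)$ restrict to $H^2(\cX^0)=H^2(\cY)$. As in Lemma~\ref{lem:open}, they vanish on all fibers of $\cY\to B^*$, and they map onto $T$. Thus every $x\in T$ survives in the Leray spectral sequence of $\cY\to B^*$. Lemma~\ref{lem:class} gives $c(\cX^0)\cup x=0$ in $H^3(B^*)$. Also $v\cup x=0$, since the pairing on $R$ extends to $P$ by fiber integration against $\theta^{n-1}$, and $H^3(B)=0$. Hence $u\cup x=0$ in $H^2(\PP^n)$ for all $x\in T$. This pairing on $H^1(\PP^n,P)$ is nondegenerate by hard Lefschetz and Poincar\'e duality. The claim follows.

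By Lemma~\ref{lem:class}, the pullback of $v$ to $H^2(\cX^0,\varphi^{-1}P)$ is zero. Let $U\subset\PP^n$ be a small Zariski open set of regular values of $\psi_0$, and put $X^U=\varphi_0^{-1}(U)\setminus W$. Over a regular value of $\psi$, the fiber of $\cX^0$ is compact, so it is the whole fiber of $\varphi$. Therefore $\cU=\cX^0\cup X^U$ is open in $\cX$. Near the smooth divisor $X^U$, the complex $\varphi^{-1}P$ is a local system. The Thom isomorphism gives
\[
H^2_{X^U}(\cU,\varphi^{-1}P)=H^0(X^U,\varphi^{-1}R)=H^0(U,R)=0,
\]
where we use that $X^U\to U$ has connected fibers. Hence the pullback of $v$ vanishes on $\cU$. The complement of $\cU$ lies in an analytic set $Z$ of codimension at least two, and proper base change completes the proof.
\end{proof}

Since $h^{3,0}(K_0)=0$, we can write $v=\alpha+\bar\alpha$ with $\alpha\in H^{2,1}(K_0)$. Both terms lie in $H^2(B,P_\C)$. By \eqref{eq:stalk}, they vanish locally over $B$. We have
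\begin{equation}\label{eq:kappa}
\kappa:=i\int_{K_0}\alpha\,\bar\alpha\,\theta^{n-1}h^{n-2}<0.
\end{equation}
To see this, consider the corresponding Hermitian form on the $(2,1)$-part of $H^2(\PP^n,P_\C)$. It is nondegenerate, by the two hard Lefschetz theorems and duality. Since $H^1(K_0)=0$, all classes of degree three are primitive. The Hodge--Riemann relations thus give $i\int\alpha\bar\alpha(\theta+rh)^{2n-3}<0$ for $r\ge0$ and any nonzero $\alpha$ in this space. Moreover $h^{n-1}\alpha$ lies in $H^{2n}(\PP^n,P_\C)\simeq H^0(\PP^n,P_\C)=0$. Letting $r\to\infty$ shows that the form is negative semidefinite, hence negative definite.

The next lemma is a version of Zariski's lemma with coefficients in one-forms. It is closely related to the Hodge--Riemann relations for exceptional fibers in \cite{dCM}.

\begin{Lem}\label{lem:zariski}
Let $Y$ be a complex manifold of dimension $n+2$, projective over an analytic germ, whose central fiber is a simple normal crossing divisor $D=\bigcup_jD_j$. Let $Y\to\cK$ be a holomorphic map sending $D$ into $K_0$. If the pullback of $v$ lifts to $v_D\in H^3_D(Y)$, then
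\[
i\int_Yv_D\,\bar\alpha\,\theta^{n-1}\le0.
\]
\end{Lem}

\begin{proof}
The map $H^3_D(Y)\to H^3(D)$ is a morphism of mixed Hodge structures \cite[Chapter~6]{PS}; the construction by logarithmic complexes needs only the projectivity of the $D_j$. The target has weights at most three. The source has weights at least three, and its part of weight three is the Gysin image of $\bigoplus_jH^1(D_j)$. By strictness, this part maps onto the whole image. That image is a Hodge substructure containing $v|_D$, so its complexification contains $\alpha|_D$. Hence $\alpha|_D=a|_D$, where $a$ is the sum of the Gysin images of classes $a_j\in H^{1,0}(D_j)$.

The product of two classes supported on $D$ depends only on the restriction of either one to $D$. Since $\bar a^2=0$, the integral in the statement equals
\[
I=i\int_Ya\,\bar a\,\theta^{n-1}=\sum_{j,k}i\int_{D_j\cdot D_k}a_j\bar a_k\,\theta^{n-1}.
\]
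Pull back a general function vanishing at the center of the germ. Its divisor is $\sum_jm_jD_j+D'$, where $m_j>0$ and $D'$ is effective with no component in $D$. Use this relation to eliminate the self-intersections, and put $b_j=a_j/m_j$. We get
\[
I=-\sum_{j<k}m_jm_k\,i\int_{D_j\cap D_k}(b_j-b_k)(\bar b_j-\bar b_k)\,\theta^{n-1}
-\sum_jm_j\,i\int_{D_j\cdot D'}b_j\bar b_j\,\theta^{n-1}.
\]
The $b_j$ are holomorphic one-forms, and $\theta$ is represented on $D$ by a semipositive form. So $I\le0$.
\end{proof}

\begin{Prop}\label{prop:free}
The set $W$ is empty. Thus $\varphi\colon\cX\to B$ is holomorphic and $\cL=\varphi^*\cO(1)$.
\end{Prop}

\begin{proof}
Suppose that $W$ is nonempty, of codimension $d$. By Proposition~\ref{prop:fixed}, $d\ge3$. Choose a general $d$-dimensional smooth germ $(N_0,x)\subset\cX$ meeting $W$ only at $x$. It meets the set $Z$ of Lemma~\ref{lem:vanishing} in codimension at least two. Principalize the base ideal on $N_0$ by a projective modification which is an isomorphism outside $x$. On the resulting manifold, $\varphi$ is holomorphic, and $\varphi^*\cO(1)$ is the ideal sheaf of an exceptional divisor.

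Cut this manifold by $d-3$ general hyperplanes of $\PP^n$. We obtain a smooth threefold $N$ and a compact effective divisor $E\subset N$, supported on the fiber over $x$, with
\begin{equation}\label{eq:mult}
h=-[E],\qquad e:=\int_Eh^2>0.
\end{equation}
Here $e$ is the multiplicity of the base ideal on $N_0$. The preimage of $Z$ in $N$ is $\Xi=E\cup C$, where $C$ is the strict transform and $\dim C\le1$. One more general hyperplane cuts out a smooth surface $\Sigma\subset N$ which misses the finite set $E\cap C$. After shrinking $N_0$, we have $\Sigma\cap\Xi=\Sigma\cap E$. By genericity, no component of $\Sigma$ maps into the discriminant of $\psi$.

Let $p\colon N\times_B\cK\to N$ be the projection. Let $p_*$ be the fiber integration obtained from that of $\psi$ by base change. By Lemma~\ref{lem:vanishing}, the pullback of $v$ lifts to a class $v_\Xi$ supported on $p^{-1}(\Xi)$. Put
\[
\Psi=p_*\bigl(i\,v_\Xi\,\bar\alpha\,\theta^{n-1}\bigr)\in H^4_\Xi(N,\C)=H_2^{\mathrm{BM}}(\Xi,\C).
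\]
Its image in $H^4(N,\C)$ is $\kappa h^2$. Since $\bar\alpha$ vanishes locally over $B$, the class $\Psi$ vanishes near each point of $C\setminus E$. A Borel--Moore class of degree two on a complex curve is determined by its local multiplicities. So $\Psi$ restricts to zero on $C\setminus E$, and comes from a compact class $\Psi_E\in H_2(E,\C)$.

We evaluate $h$ on $\Psi_E$ in two ways. By \eqref{eq:mult} and \eqref{eq:kappa},
\[
\langle h,\Psi_E\rangle=-\int_E\kappa h^2=-\kappa e>0.
\]
On the other hand $h=[\Sigma]$. Let $Y$ be a projective resolution of $\Sigma\times_B\cK$ on which the fiber $D$ over $x$ is a simple normal crossing divisor. The class $v_\Xi$ pulls back to some $v_D\in H^3_D(Y)$. Lemma~\ref{lem:zariski} gives
\[
\langle h,\Psi_E\rangle=\int_\Sigma\Psi=i\int_Yv_D\,\bar\alpha\,\theta^{n-1}\le0.
\]
This is a contradiction.
\end{proof}

\subsection{Local algebraicity}

To apply Lemma~\ref{lem:rees} we need one further property of $\varphi$. We use two classical facts about an analytic subset $Z$ of codimension at least three in a Stein manifold $V$. First, $H^1(V\setminus Z,\cO)=0$ \cite{Sch}. Second, a reflexive coherent sheaf on $V\setminus Z$ extends coherently to $V$ \cite{FG,Siu}.

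We also use Koll\'ar's theorems \cite{Kol} in their analytic form \cite{Tak,Sai91}. For a projective surjection $g$ of connected complex manifolds, the sheaves $R^ig_*\omega$ are torsion-free, and $Rg_*\omega$ is the sum of its shifted cohomology sheaves. Since $Rg_*\omega$ is unchanged by smooth modifications, both statements hold locally for locally Moishezon maps.

\begin{Prop}\label{prop:moishezon}
The map $\varphi\colon\cX\to B$ is locally Moishezon.
\end{Prop}

\begin{proof}
It suffices to find, locally over $B$, meromorphic functions on $\cX$ which define a generically finite map on a general fiber. Stein factorization and Hironaka's Chow lemma then give the required modification.

Near a general point of $\PP^n\times\{0\}$, both $\varphi$ and $\psi$ are smooth, with the same period lattice. Together with Proposition~\ref{prop:continuation}(5), this gives an analytic set $Z_1\subsetneq\PP^n\times\{0\}$ outside which $\cX$ and $\cK$ are locally bimeromorphic, compatibly with the flows. Let $Z_2\subset\PP^n\times\{0\}$ be the set over which $\varphi$ has fibers of dimension greater than $n$. The preimages of $Z_1$ and $Z_2$ are proper analytic subsets of $X_0$. They have codimension at least two in $\cX$. In particular $\dim Z_2\le n-2$, so $Z_2$ has codimension at least three in $B$.

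Suppose first that $b\notin Z_2$. Cutting the fibers by local hypersurfaces gives a normal finite cover $V'\to V$ of a neighborhood of $b$, over which both $\cX$ and $\cK$ have sections. Matching these sections identifies the general fibers, and so defines a map from an open subset of $\cX\times_BV'$ to $\cK$. Locally outside $Z_1$, it is the composite of a bimeromorphic identification with a translation. It is meromorphic there, since the operation $x-y+z$ on the smooth fibers of the algebraic Debarre family is a rational map. The preimage of $Z_1$ has codimension at least two in the normalization of the main component of $\cX\times_BV'$. Since $\cK$ is projective over $V$, Levi's theorem extends the map meromorphically. We pull back meromorphic functions from $\cK$ and take their elementary symmetric functions along the finite map to $\cX_V$. This gives the required functions.

Now let $b\in Z_2$. Choose a neighborhood $V$ which is the product of a ball and a disc, with two properties. The class $v$ vanishes near the closure of $V$, which is possible by \eqref{eq:stalk}. Also $\cX_V$ is differentiably trivial over the disc, which holds for a general radius of the ball and a small disc.

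Take $s$ such that $X_s$ is admissible, and let $V_s$ be the corresponding ball. We have $H^1(V_s,\cA)=H^2(V_s,\Gamma)$. So the torsor $X_s^0$ has finite order $r$ over $V_s$, while the torsor $K_s^0$ is trivial there. Multiplication by $r$ gives a map $X_s^0\to K_s^0$ over $V_s$. Pull back $\theta$ and extend it across codimension two. We obtain a class $\vartheta\in H^2(\cX_V,\Z)$. By continuity, it restricts to the polarization $r^2\theta$ on the fibers over all common regular values of $\varphi$ and $\psi$.

Put $V^\circ=V\setminus Z_2$. Over $V^\circ$ the map $\varphi$ is locally Moishezon, and $\omega_\cX$ is trivial. Hence the sheaves $R^i\varphi_*\cO$ are torsion-free. By the splitting of $R\varphi_*\cO$ and relative duality, $(R^{n-1}\varphi_*\cO)^\vee$ is locally a direct summand of $R^1\varphi_*\cO$. It has the same rank, so $R^1\varphi_*\cO$ is reflexive. Outside $Z_1$ this sheaf is canonically $R^1\psi_*\cO$, which is free on $V$ by \cite{Mat05}. It is therefore free on $V^\circ$, and $H^1(V^\circ,R^1\varphi_*\cO)=0$.

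The image of $\vartheta$ in $H^0(V^\circ,R^2\varphi_*\cO)$ vanishes generically, hence everywhere. By the Leray spectral sequence, its image in $H^2(\cX_{V^\circ},\cO)$ comes from $H^2(V^\circ,\cO)$. The exponential sequence then gives line bundles $\Theta_i$ of class $\vartheta$, defined locally over $V^\circ$, which glue up to a two-cocycle in $\cO_{V^\circ}^\times$. Let $k>0$ be the rank of $\varphi_*\Theta_i$. The line bundles
\[
\Theta_i^{k}\otimes\varphi^*\det(\varphi_*\Theta_i)^{-1}
\]
glue to a line bundle $\Theta$ on $\cX_{V^\circ}$, which is ample on a general fiber.

Since $\varphi$ is equidimensional over $V^\circ$, the sheaf $\varphi_*\Theta^3$ is reflexive. It extends coherently to $V$, and is therefore generated by global sections. The ratios of these sections embed a general fiber. By Levi's theorem they extend meromorphically across $\varphi^{-1}(Z_2)$.
\end{proof}

\section{Fr\"olicher degeneration in the deformation class}\label{sec:proofs}

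We first treat a single limit, and then pass to the deformation class by means of Kuranishi families.

\begin{Prop}\label{prop:degeneration}
In the situation of Proposition~\ref{prop:continuation}, the Fr\"olicher spectral sequence of $X_0$ degenerates at $E_1$, and $X_0$ has the Hodge numbers of $Q$.
\end{Prop}

\begin{proof}
By Propositions~\ref{prop:free} and~\ref{prop:moishezon} and Lemma~\ref{lem:rees}, the $P_i(\varphi)$ underlie pure Hodge modules on $B$. They have no vanishing cycles along the slices $\PP^n\times\{s\}$, so none of their summands is supported in a slice. The same is true of the $P_i(\psi)$. A pure Hodge module with no summand supported in a given divisor is determined, together with its filtration, by its restriction to the complement \cite[Sections~3.2 and~5.1]{Sai}.

Outside a discrete subset of $\Delta^*$, the family $\cX$ is a twist of $\cK$, and so $P_i(\varphi)\simeq P_i(\psi)$ as Hodge modules. This isomorphism extends first across the discrete subset and then across $s=0$. We therefore have the spectral sequence \eqref{eq:rees} on all of $\Delta$.

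At $z=1$ its differential $d_2$ is flat, hence equal to the operator $\delta$ of an admissible fiber. By Proposition~\ref{prop:strict}, applied at every point $\tau(s)$, the map $d_2$ has the same rank at $z=0$ as at $z\ne0$. Thus $E_3$ is locally free over $\cO_\Delta[z]$. The later differentials vanish at $z=1$ by admissibility. They are graded maps between modules without $z$-torsion, so they vanish.

It follows that all the modules $R^kf_*(\Omega^\bullet_{\cX/\Delta}[z],zd)$ are locally free, of rank $b_k$. They therefore commute with base change. At $(s,z)=(0,0)$ we obtain
\[
\sum_{p+q=k}h^{p,q}(X_0)=b_k(X_0)
\]
for every $k$, which is degeneration at $E_1$. By semicontinuity $h^{p,q}(X_0)\ge h^{p,q}(Q)$. The sums are equal, so these are equalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\mathfrak C$ be the class of manifolds whose Kuranishi family has admissible fibers arbitrarily close to the origin. It contains $Q$.

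Let $X\in\mathfrak C$, and resolve its reduced Kuranishi space. The resolution is proper, so admissible points accumulate at some point above the origin. Take a coordinate ball centered there, and a line through the center and an admissible point. This gives a family over a disc which contains both $X$ and an admissible fiber. Propositions~\ref{prop:continuation}, \ref{prop:symplectic} and~\ref{prop:degeneration} prove (1) and (2) for $X$. A compact manifold with trivial canonical bundle and $E_1$-degeneration has unobstructed deformations \cite[Theorem~3.3]{ACRT}. Since $h^1(T_X)=h^{1,1}(X)=4$, we also get (3).

It remains to show that membership in $\mathfrak C$ is open and closed in every family. For $X\in\mathfrak C$, the Kuranishi space is a ball containing an admissible point. Proposition~\ref{prop:continuation}, applied to the lines through this point, shows that admissible points are dense in the ball. Hence all small deformations of $X$ lie in $\mathfrak C$.

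Conversely, suppose that $X$ has arbitrarily small deformations in $\mathfrak C$. The Kuranishi family of $X$ is complete at every point near the origin \cite{Kur}. It therefore contains the small admissible deformations of these manifolds, and $X\in\mathfrak C$. Thus $\mathfrak C$ is the whole deformation class of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By the preceding proof, $X$ is the central fiber of a family as in Proposition~\ref{prop:continuation}. Put $\ell=\varphi_0$. By Propositions~\ref{prop:symplectic} and~\ref{prop:free}, this is a surjective holomorphic map with $\ell^*c_1(\cO(1))=h$. Its fibers are connected, and a general fiber is a Lagrangian abelian variety. This gives (1). The class of a general fiber is $h^n=0$. A general fiber moves to nearby admissible manifolds, so $H^2(X,\C)$ restricts to zero on it by Lemma~\ref{lem:open}. This proves (2).

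For equidimensionality we use Matsushita's argument \cite{Mat00}. The map $\ell$ is locally Moishezon by Proposition~\ref{prop:moishezon}, so $R^2\ell_*\cO_X$ is torsion-free. The section defined by $\bar\sigma$ vanishes generically, hence everywhere. Let $F'$ be a projective resolution of a component of a fiber. Then $\bar\sigma$ has zero class in $H^2(F',\cO)$, so $\sigma$ pulls back to zero on $F'$. The component is isotropic, and therefore has dimension $n$.

By (2), every divisor of $X$ misses a general fiber. Hence every meromorphic function on $X$ is constant on general fibers, and comes from $\PP^n$. So the algebraic dimension is $n$. Since the fibers of $\ell$ are connected and equidimensional, every holomorphic map from $X$ to a projective variety factors through $\ell$ \cite[Lemma~4.2]{KR}. A nonconstant morphism from $\PP^n$ to a projective variety is finite. If it is surjective with connected fibers and the target is normal, it is an isomorphism. This proves (3).
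\end{proof}

\end{document}
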